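\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\DeclareMathOperator{\dv}{div}

\title[Pointwise estimates for the quasi-geostrophic equation]
{A short proof of pointwise estimates and asymptotics of solutions to the quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jakubowski and Serafin showed that solutions of the subcritical quasi-geostrophic equation with nonnegative data in $L^{2/(\alpha-1)}(\R^2)$ are comparable, everywhere and at all times, with solutions of the fractional heat equation. We give a short proof, in which the energy inequality cuts the time axis into finitely many intervals where the drift is a small perturbation. The resulting constant depends on the data only through its norm. The uniform asymptotics and the bounds for all derivatives are recovered as well.
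\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha\in(1,2)$. This note concerns the dissipative quasi-geostrophic equation on $\R^2$,
\begin{equation}\label{eq:qg}
\left\{
\begin{array}{l}
\theta_t+b\cdot\nabla\theta+(-\Delta)^{\alpha/2}\theta=0,\qquad b=R^\perp\theta,\\
\theta(0,x)=\theta_0(x),
\end{array}\right.
\end{equation}
where $R^\perp=(-R_2,R_1)$ and $R_i=\partial_i(-\Delta)^{-1/2}$ are the Riesz transforms. The data are taken in the scale-invariant space $L^r(\R^2)$,
$$r=\frac2{\alpha-1}\in(2,\infty).$$
With $P_t=e^{-t(-\Delta)^{\alpha/2}}$, the mild form of \eqref{eq:qg} reads
\begin{equation}\label{eq:mild}
\theta(t)=P_t\theta_0-\int_0^t\dv P_{t-s}(b\theta)(s)\,ds .
\end{equation}
As in \cite{JS}, $\theta$ always denotes the global mild solution constructed by Carrillo and Ferreira \cite{CF}. The properties of it that we need are stated in \eqref{eq:CF}.

The equation comes from geophysical fluid dynamics, see \cite{CMT}. Existence, maximum principles and the decay of Lebesgue norms were studied in \cite{R,CW,CC,Ju}, and for data in $L^r$ in \cite{CF}. Jakubowski and Serafin \cite{JS}, continuing their work on the fractal Burgers equation \cite{JSB}, passed from norms to pointwise behaviour. We reprove their three main theorems. The explicit constant in the first one is an addition to \cite{JS}.

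\begin{thm}\label{thm:main}
There is $c=c(\alpha)$ with the following property. If $0\le\theta_0\in L^r(\R^2)$ and $C_0=2^{1+c\norm{\theta_0}_r^r}$, then
$$C_0^{-1}P_t\theta_0(x)\le\theta(t,x)\le C_0P_t\theta_0(x),\qquad t>0,\ x\in\R^2 .$$
For $\theta_0\in L^r(\R^2)$ of arbitrary sign, $|\theta(t,x)|\le C_0P_t|\theta_0|(x)$.
\end{thm}

\begin{thm}\label{thm:lim}
If $0\le\theta_0\in L^r(\R^2)$ is not the zero function, then
$$\lim_{t\to0}\left\|\frac{\theta(t,\cdot)}{P_t\theta_0}-1\right\|_\infty
=\lim_{t\to\infty}\left\|\frac{\theta(t,\cdot)}{P_t\theta_0}-1\right\|_\infty
=\lim_{|x|\to\infty}\sup_{t>0}\left|\frac{\theta(t,x)}{P_t\theta_0(x)}-1\right|=0 .$$
\end{thm}

\begin{thm}\label{thm:grad}
Let $\theta_0\in L^r(\R^2)$ and $\kk\in\N^2$. Then, with $C=C(\theta_0,\kk,\alpha)$,
$$|\nabla^\kk\theta(t,x)|\le Ct^{-|\kk|/\alpha}P_t|\theta_0|(x),\qquad t>0,\ x\in\R^2 .$$
\end{thm}

In \cite{JS} the upper bound is taken from the theorem of Maekawa and Miura \cite{MM} on fundamental solutions with divergence-free drifts in Morrey--Campanato spaces. Together with pointwise estimates of the Riesz transform of the stable kernel, it yields the decay of the drift and then Theorem~\ref{thm:lim}. The lower bound comes last, from Theorem~\ref{thm:lim} and compactness.

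Here both bounds are obtained at once, without any of these tools. The energy inequality shows that $\int_0^\infty\norm{\theta(t)}_q^r\,dt$ is finite for $q=2r/(2-\alpha)$. On a time interval that starts at $a$ and carries a small part of this integral, Duhamel's formula gives
$$|\theta(t)-P_{t-a}\theta(a)|\le\tfrac12P_{t-a}|\theta(a)| .$$
Finitely many such intervals cover $(0,\infty)$, and the semigroup property finishes the proof. Theorem~\ref{thm:lim} then reduces to dominated convergence, and Theorem~\ref{thm:grad} needs no induction on $|\kk|$.

The individual ingredients are known. The energy inequality is that of \cite{CC,Ju}. Splitting time into intervals on which a critical space-time norm is small is a standard device for evolution equations. For linear perturbations of $(-\Delta)^{\alpha/2}$, comparability of kernels under a condition controlled by an additive or superadditive function of the time interval is developed in \cite{BHJ,JSz}, see also \cite{BJ}. Lemma~\ref{lem:abs} is an absorption argument of Khasminskii type, with relatives in \cite{JSB} and \cite[Section~4]{JS}. Our contribution is the observation that the dissipation supplies such a control, finite on the whole half-line (Proposition~\ref{prop:drift}).

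Section 2 contains the linear facts. Theorems~\ref{thm:main} and \ref{thm:lim} are proved in Section 3, and Theorem~\ref{thm:grad} in Section 4.

Constants $c,c_0,c_1$ are positive and depend only on $\alpha$ and on the exponents or multi-indices involved. Constants $C,C_1,C_2$ may also depend on $\theta_0$. Those without a subscript may change from line to line. We abbreviate $f(t,\cdot)$ to $f(t)$, and use $\wedge$ and $\vee$ for minimum and maximum.

\section{Preliminaries}

\subsection{Stable semigroup}
The operator $P_t$ is convolution with a smooth positive probability density $p(t,x)\le ct^{-2/\alpha}$. The only finer property we use is the gradient estimate (see \cite[Lemma~5]{BJ})
\begin{equation}\label{eq:gradp}
|\nabla p(t,x)|\le\frac{c_0\,p(t,x)}{t^{1/\alpha}+|x|}\le c_0t^{-1/\alpha}p(t,x),\qquad t>0,\ x\in\R^2 .
\end{equation}
For $f\in L^m$, $1\le m<\infty$, and every multi-index $\kk$, it follows that
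\begin{equation}\label{eq:Pt}
|\nabla^\kk P_tf|\le ct^{-\frac{|\kk|}\alpha}P_t|f|\le ct^{-\frac{|\kk|}\alpha-\frac2{\alpha m}}\norm{f}_m .
\end{equation}
For the first inequality, write $P_t$ as a product of $|\kk|$ equal factors and put one derivative on each. The second is Jensen's inequality.

\begin{lemma}\label{lem:abs}
Let $a\ge0$ and let $I$ be $(a,T]$ or $(a,\infty)$. Let $K(t,s)\ge0$ satisfy $\int_a^tK(t,s)\,ds\le\kappa<1$ for $t\in I$. Suppose that $0\le g\in L^r$, that $f\ge0$ is continuous on $I\times\R^2$ with $\sup_{t\in I}\norm{f(t)}_r<\infty$, and that
$$f(t)\le P_{t-a}g+\int_a^tK(t,s)P_{t-s}f(s)\,ds,\qquad t\in I .$$
Then $f(t)\le(1-\kappa)^{-1}P_{t-a}g$ for $t\in I$.
\end{lemma}

\begin{proof}
Put $u(t)=(1-\kappa)^{-1}P_{t-a}g$ and $w=(f-u)\vee0$. Since $f\le u+w$ and $P_{t-s}u(s)=u(t)$, the assumption gives
$$w(t)\le\int_a^tK(t,s)P_{t-s}w(s)\,ds .$$
As $P_t$ is a contraction on $L^r$, we get $\sup_I\norm{w(t)}_r\le\kappa\sup_I\norm{w(t)}_r<\infty$. Hence the continuous function $w$ vanishes.
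\end{proof}

We shall also use the following classical inequality, cf.\ \cite{CC,Ju}. For $2\le m<\infty$ and $f\in W^{2,m}(\R^2)$,
\begin{equation}\label{eq:SV}
\int_{\R^2}|f|^{m-2}f\,(-\Delta)^{\alpha/2}f\,dx
\ge c\iint\frac{\big(|f(x)|^{m/2}-|f(y)|^{m/2}\big)^2}{|x-y|^{2+\alpha}}\,dx\,dy
\ge c\norm{f}_{\frac{2m}{2-\alpha}}^m .
\end{equation}
The first step follows by symmetrizing the singular integral for $(-\Delta)^{\alpha/2}$ and using
$$(\xi-\zeta)(|\xi|^{m-2}\xi-|\zeta|^{m-2}\zeta)\ge\tfrac{4(m-1)}{m^2}\big(|\xi|^{m/2}-|\zeta|^{m/2}\big)^2,\qquad\xi,\zeta\in\R,$$
which is the Cauchy--Schwarz inequality for $\int_\zeta^\xi|s|^{m/2-1}ds$. The second step is the Sobolev embedding $\dot H^{\alpha/2}(\R^2)\subset L^{4/(2-\alpha)}(\R^2)$, applied to $|f|^{m/2}\in L^2$.

\subsection{Riesz transform}
The operators $R_i$ are bounded on $L^m$ for $1<m<\infty$ (see \cite{S}), they commute with derivatives and with $P_t$, and $\dv R^\perp f=0$. Since $2/r=\alpha-1<1$, Morrey's inequality shows that for $f\in W^{1,r}(\R^2)$ both $f$ and $R^\perp f$ are continuous and vanish at infinity, with
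\begin{equation}\label{eq:Morrey}
\norm{f}_\infty+\norm{R^\perp f}_\infty\le c\norm{f}_r^{2-\alpha}\norm{\nabla f}_r^{\alpha-1}.
\end{equation}

\section{Estimates and asymptotics of solutions}

Let $\theta_0\in L^r$. From \cite{CF} we take only the existence and regularity of the solution: it satisfies \eqref{eq:mild} and
\begin{equation}\label{eq:CF}
\theta\in C([0,\infty);L^r),\qquad t^{|\kk|/\alpha}\nabla^\kk\theta\in BC((0,\infty);L^r)\quad\text{for all }\kk\in\N^2,
\end{equation}
where $BC$ stands for bounded continuous functions. The second property is \cite[Proposition~3.2]{CF} with the exponent $r$, and is the starting point of \cite[Section~3]{JS} as well. For the first, see also \cite[Theorem~3.1]{FL}.

By \eqref{eq:CF} and \eqref{eq:Morrey}, all spatial derivatives of $\theta$ and $b$ are continuous in $t>0$ with values in $C_0(\R^2)$, and
\begin{equation}\label{eq:sup}
\norm{\nabla^\kk\theta(t)}_\infty+\norm{\nabla^\kk b(t)}_\infty\le Ct^{-(|\kk|+\alpha-1)/\alpha}.
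\end{equation}
In particular, the integral in \eqref{eq:mild} converges in $L^r$ and in $L^\infty$. By the semigroup property,
\begin{equation}\label{eq:Duh}
\theta(t)=P_{t-a}\theta(a)-\int_a^t\dv P_{t-s}(b\theta)(s)\,ds,\qquad0\le a<t,
\end{equation}
at every point of $\R^2$. We now fix
\begin{equation}\label{eq:q}
q=\frac{2r}{2-\alpha},\qquad\text{so that}\qquad q>2r\quad\text{and}\quad\frac1r+\frac2{\alpha q}=\frac2{\alpha r}=1-\frac1\alpha,
\end{equation}
and set
$$D(a,t)=\left(\int_a^t\norm{\theta(s)}_q^r\,ds\right)^{1/r},\qquad0\le a<t\le\infty .$$

\begin{lemma}\label{lem:energy}
The norm $\norm{\theta(t)}_q$ is nonincreasing in $t>0$, and $D(0,\infty)\le c\norm{\theta_0}_r$.
\end{lemma}

\begin{proof}
Let $m\in\{r,q\}$. By \eqref{eq:CF} and the Sobolev embedding, $\theta$, $b$ and $b\theta$ are continuous in $t>0$ with values in every $W^{n,m}$. Hence \eqref{eq:Duh} with $a>0$ can be differentiated in $t$, and \eqref{eq:qg} holds in $L^m$ for $t>0$. Multiply it by $m|\theta|^{m-2}\theta$ and integrate. The drift contributes $\int\dv(b|\theta|^m)\,dx=0$, so \eqref{eq:SV} gives
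$$\frac d{dt}\norm{\theta(t)}_m^m\le-c\norm{\theta(t)}_{\frac{2m}{2-\alpha}}^m .$$
For $m=q$ this is the first claim. For $m=r$, integration in time gives the second.
\end{proof}

The next estimate is the main point: the drift is small, in the scale-invariant sense, on any interval where $D$ is small, however long the interval is.

\begin{proposition}\label{prop:drift}
For $0\le a<t<\infty$,
$$\norm{b(t)}_\infty\le c_1\big(D(a,t)+D(a,t)^2\big)(t-a)^{\frac1\alpha-1}.$$
\end{proposition}

\begin{proof}
Put $D=D(a,t)$ and $\tau=(t-a)/2$. The monotonicity in Lemma~\ref{lem:energy} implies $\norm{\theta(s)}_q\le D\tau^{-1/r}$ for $s\in[t-\tau,t]$. Apply $R_i$ to \eqref{eq:Duh} started at time $t-\tau$. By \eqref{eq:Pt} and the boundedness of $R_i$ on $L^q$ and $L^{q/2}$,
\begin{align*}
\norm{R_i\theta(t)}_\infty
&\le\norm{P_\tau R_i\theta(t-\tau)}_\infty+\int_{t-\tau}^t\norm{\dv P_{t-s}R_i(b\theta)(s)}_\infty\,ds\\
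&\le c\tau^{-\frac2{\alpha q}}\norm{\theta(t-\tau)}_q+c\int_{t-\tau}^t(t-s)^{-\frac1\alpha-\frac4{\alpha q}}\norm{\theta(s)}_q^2\,ds\\
&\le cD\tau^{-\frac2{\alpha q}-\frac1r}+cD^2\tau^{1-\frac1\alpha-\frac4{\alpha q}-\frac2r}.
\end{align*}
By \eqref{eq:q}, we have $\frac1\alpha+\frac4{\alpha q}<1$, so the integral converges, and both final powers of $\tau$ equal $\frac1\alpha-1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Put $K(t,s)=c_0(t-s)^{-1/\alpha}\norm{b(s)}_\infty$. By \eqref{eq:Duh} and \eqref{eq:gradp},
\begin{equation}\label{eq:Volterra}
|\theta(t)-P_{t-a}\theta(a)|\le\int_a^tK(t,s)P_{t-s}|\theta(s)|\,ds,\qquad0\le a<t .
\end{equation}
Let
$$B=\int_0^1(1-v)^{-\frac1\alpha}v^{\frac1\alpha-1}\,dv<\infty,\qquad\delta=1\wedge(6c_0c_1B)^{-1}.$$
By Lemma~\ref{lem:energy}, there are $0=t_0<t_1<\dots<t_N=\infty$ such that $D(t_{j-1},t_j)\le\delta$ for all $j$ and
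$$N\le1+\delta^{-r}D(0,\infty)^r\le1+c\norm{\theta_0}_r^r .$$

Fix $j$, and write $a=t_{j-1}$ and $I_j=(t_{j-1},t_j]\cap\R$. For $t\in I_j$, Proposition~\ref{prop:drift} gives
$$\int_a^tK(t,s)\,ds\le2c_0c_1\delta\int_a^t(t-s)^{-\frac1\alpha}(s-a)^{\frac1\alpha-1}\,ds=2c_0c_1\delta B\le\frac13 .$$
So \eqref{eq:Volterra} and Lemma~\ref{lem:abs}, with $f=|\theta|$ and $g=|\theta(a)|$, yield $|\theta(t)|\le\frac32P_{t-a}|\theta(a)|$ on $I_j$. Substituting this into \eqref{eq:Volterra}, we arrive at
$$|\theta(t)-P_{t-a}\theta(a)|\le\tfrac12P_{t-a}|\theta(a)|,\qquad t\in I_j .$$
Induction on $j$ and the semigroup property now show that, for $t\in I_j$,
$$|\theta(t)|\le\left(\tfrac32\right)^jP_t|\theta_0|,\qquad\text{and}\qquad\theta(t)\ge2^{-j}P_t\theta_0\quad\text{if }\theta_0\ge0 .$$
Since $j\le N$, the theorem follows.
\end{proof}

As in \cite{JS,JSB}, the asymptotics are obtained by inserting the upper bound into Duhamel's formula. We treat the three limits together.

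\begin{proof}[\bf Proof of Theorem \ref{thm:lim}]
Let $\beta(t,x)=t^{1-1/\alpha}|b(t,x)|$. Since $D(0,\infty)<\infty$, Proposition~\ref{prop:drift} with $a=t/2$ shows that $\beta$ is bounded and that $\norm{\beta(t)}_\infty\to0$ as $t\to0$ and as $t\to\infty$. Moreover, $t\mapsto\beta(t)$ is continuous with values in $C_0(\R^2)$. Thus for each $\varepsilon>0$ there is $M>1$ such that
\begin{equation}\label{eq:beta}
\beta\le\varepsilon\quad\text{outside}\quad[1/M,M]\times B(0,M).
\end{equation}
For $0<s<t$, \eqref{eq:gradp} gives
$$|\nabla p(t-s,x-y)|\le c_0(t-s)^{-\frac1\alpha}\frac{p(t-s,x-y)}{1+t^{-1/\alpha}|x-y|}.$$
We use this and Theorem~\ref{thm:main} in \eqref{eq:mild}. After the substitution $s=vt$, the semigroup property leads to
\begin{equation}\label{eq:ratio}
\left|\frac{\theta(t,x)}{P_t\theta_0(x)}-1\right|\le c_0C_0\int_0^1(1-v)^{-\frac1\alpha}v^{\frac1\alpha-1}G(v,t,x)\,dv,
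\end{equation}
where
$$G(v,t,x)=\sup_{y\in\R^2}\frac{\beta(vt,y)}{1+t^{-1/\alpha}|x-y|}\le\sup\beta .$$
Fix $v\in(0,1)$. By \eqref{eq:beta}, $G(v,t,x)\le\varepsilon$ if $vt\notin[1/M,M]$. Otherwise $t\le M/v$, and for $|x|>M$,
$$G(v,t,x)\le\varepsilon\vee\frac{\sup\beta}{1+(v/M)^{1/\alpha}(|x|-M)}.$$
Hence $G(v,t_n,x_n)\to0$ for every sequence $(t_n,x_n)$ such that $t_n\to0$, or $t_n\to\infty$, or $|x_n|\to\infty$. By dominated convergence, the right-hand side of \eqref{eq:ratio} tends to zero along every such sequence. This is equivalent to the three uniform limits.
\end{proof}

\section{Gradient estimates}

For derivatives we apply Lemma~\ref{lem:abs} once more. This time the kernel is made small by starting Duhamel's formula shortly before $t$.

\begin{proof}[\bf Proof of Theorem \ref{thm:grad}]
Fix $n\in\N$ and let
$$f(t,x)=\sum_{|\kk|\le n}t^{|\kk|/\alpha}|\nabla^\kk\theta(t,x)| .$$
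By \eqref{eq:CF}, $f$ is continuous and $\sup_{t>0}\norm{f(t)}_r<\infty$. The Leibniz rule and \eqref{eq:sup} give
\begin{equation}\label{eq:Leibniz}
|\nabla^\kk(b\theta)(s)|\le Cs^{-(|\kk|+\alpha-1)/\alpha}f(s),\qquad|\kk|\le n .
\end{equation}
Let $\eta\in(0,\frac12]$ and $a=(1-\eta)t$. Differentiating \eqref{eq:Duh}, we get
$$\nabla^\kk\theta(t)=\nabla^\kk P_{\eta t}\theta(a)-\int_a^t\dv P_{t-s}\nabla^\kk(b\theta)(s)\,ds .$$
By \eqref{eq:Pt} and Theorem~\ref{thm:main}, the first term is at most $C(\eta t)^{-|\kk|/\alpha}P_t|\theta_0|$ in absolute value. In the integral we use \eqref{eq:gradp}, \eqref{eq:Leibniz} and $s\ge t/2$. Multiplying by $t^{|\kk|/\alpha}$ and summing over $|\kk|\le n$, we find
$$f(t)\le C_1\eta^{-n/\alpha}P_t|\theta_0|+C_2\,t^{\frac1\alpha-1}\int_{(1-\eta)t}^t(t-s)^{-\frac1\alpha}P_{t-s}f(s)\,ds,\qquad t>0,$$
with $C_1,C_2$ independent of $t$ and $\eta$. The kernel in the last term, extended by zero to $s<(1-\eta)t$, has integral
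$$C_2\,t^{\frac1\alpha-1}\int_{(1-\eta)t}^t(t-s)^{-\frac1\alpha}\,ds=\frac{\alpha C_2}{\alpha-1}\,\eta^{1-\frac1\alpha}.$$
Choose $\eta$ so that this is at most $\frac12$. Lemma~\ref{lem:abs} on $I=(0,\infty)$ then gives $f(t)\le2C_1\eta^{-n/\alpha}P_t|\theta_0|$, which is the assertion for all $|\kk|\le n$.
\end{proof}

\end{document}
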